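# Collapse line and Wigner crystal of clumps in a model of layered transition metal oxides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the strong-coupling end of the charge phase diagram of classical holes with Coulomb repulsion and short-range dipolar and isotropic attraction. The diagram ends on a collapse line that does not depend on the hole density. As the relative distance $\delta$ from this line tends to zero, the ground state becomes a triangular Wigner crystal of equal clumps. Each clump has bounded diameter and holds of order $\delta^{-2}$ holes, while the energy per hole and the lattice spacing diverge as $1/\delta$. The prefactors are given exactly by the Madelung constant and two integrals of the limiting clump profile. The proof covers all configurations in boxes of any size. It holds at all densities except in possible windows of finite total logarithmic width, which open only if two different profiles are exactly degenerate. We also treat anisotropy, boundary conditions and temperature.

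---

Holes doped into a layered antiferromagnet often order on scales of several lattice spacings, the stripes of Nd-doped La$_{2-x}$Sr$_x$CuO$_4$ being the best known case [1]. A standard explanation is frustrated phase separation, in which the magnetic background draws the holes together and the Coulomb force limits how many can gather [2].

Stojković *et al.* [3,4] reduced this competition to a classical gas of charges carrying dipoles. By simulated annealing they found a Wigner crystal, diagonal stripes, loops and, at the strongest coupling, a glassy phase of clumps, which they noted can order at high density. Later simulations with an isotropic attraction found clump lattices and, at low density, disordered arrays of unequal clumps [5]. Annealing cannot decide whether such disorder belongs to the ground state, or whether the clumps stay finite as the box grows.

Exact results exist for neighboring problems. Without attraction, the triangular lattice was recently shown to be optimal [6,7]. Building on [7], Muratov obtained a crystal of droplets in the planar liquid drop model, at low volume fraction and for a fixed or slowly growing number of droplets [8]. The dilute three-dimensional liquid drop model has been reduced to jellium [9]. It is classical that a bounded attraction can destroy thermodynamic stability [10], and diameter bounds for minimizers are known on the unstable side [11]. These works do not describe the approach to the instability, where the occupation of a clump diverges at fixed mean density.

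In this paper we solve that regime for the interaction of Ref. [3], with no diluteness assumption and no ansatz for the pattern. We find that the clumped phase ends as a crystal, at low density as well as at high density. The charge order parameter of $N$ holes,

$$\rho(\mathbf k)=\frac1N\sum_{i=1}^N e^{i\mathbf k\cdot\mathbf r_i},\tag{1}$$

acquires the full Bragg weight of a triangular lattice, at a wave number that vanishes linearly on the collapse line. The main result is Eq. (8).

We set the hole charge to one and measure lengths in units of $\max(a,\xi)$. The interaction of Ref. [3] is

$$V=\frac1r-A\,e^{-r/a}-B\cos(2\theta-\phi_1-\phi_2)\,e^{-r/\xi},\qquad A,B\ge0,\tag{2}$$

where $\theta$ is the direction of the line joining two holes and $\phi_{1,2}$ are their dipole angles. Write $W_{A,B}=1/r-V$, and set $W_{A,B}=0$ at $r=0$. A periodic configuration of density $\sigma$ in a neutralizing background has the Ewald energy per hole $u$ given by

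$$2u=\int_0^\infty\!\frac{dt}{\sqrt t}\Big[\Big\langle\sum_{j\ne i}e^{-\pi t r_{ij}^2}\Big\rangle-\frac\sigma t\Big]-\Big\langle\sum_{j\ne i}W_{A,B}\Big\rangle .\tag{3}$$

The brackets average over $i$, and $j$ runs over all holes and their images. Let $u_0$ be the infimum of $u$ over all cells and all configurations of density $\sigma$.

For the triangular lattice $\Lambda$ of unit density, put $\Theta(t)=\sum_{\mathbf R\in\Lambda}e^{-\pi tR^2}$. Its Madelung constant [12] is

$$M=-\frac12\int_0^\infty\frac{dt}{\sqrt t}\Big[\Theta(t)-1-\frac1t\Big]=1.9605\ldots\tag{4}$$

By a *profile* we mean a probability distribution $\mu$ of position and dipole angle. Define

$$C=\iint\frac{d\mu\,d\mu'}{r},\qquad D=\iint W_{A,B}\,d\mu\,d\mu',\qquad \kappa(A,B)=\sup_\mu\frac DC.\tag{5}$$

The function $\kappa$ is convex and homogeneous of degree one. The *collapse line* is $\kappa=1$. We fix a point $(A_c,B_c)$ on it and study

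$$(A,B)=(1-\delta)(A_c,B_c).$$

From now on $W$ and $D$ refer to $(A_c,B_c)$, so $|W|\le W_0e^{-r}$ with $W_0=A_c+B_c$. Every profile has $C\ge D$, and we call it *critical* if $C=D$.

We will show that critical profiles exist, have diameter at most a constant $R_1$, and have square-integrable densities $n(\mathbf r)$. Up to translations they form a compact set $\mathcal P$. Put

$$I=\int n^{3/2}d^2r,\qquad h(p)=\max_{\mathcal P}\frac{I^2}{C-p},\qquad 0<p<C_{\min}=\min_{\mathcal P}C.\tag{6}$$

A *low-energy state* is any family of periodic configurations, with arbitrary cells, for which $u\le u_0+o(1/\delta)$ as $\delta\to0^+$. Our results are as follows.

**(i)** At every density, $u_0$ is finite if and only if $\delta>0$. For $\delta<0$, the ground state of $N$ holes in a large box of fixed shape has energy of order $-N^2$, and a finite fraction of all holes lies in one unit disk. The line meets the axes at $2.71<A_ca<3.65$ and $2.71<B_c\xi<7.5$.

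**(ii)** At every density, as $\delta\to0^+$,

$$\max_{\mathcal P}\frac{(I+\sqrt\sigma)^2}{C}-o(1)\;\le\;-\frac{2\delta\,u_0}{M^2}\;\le\;\min_p\Big[\frac\sigma p+h(p)\Big]+o(1).\tag{7}$$

In a low-energy state a finite fraction of the holes lies in clumps of diameter at most $R_1$ that contain of order $\delta^{-2}$ holes.

**(iii)** The two sides of (7) agree outside a union of density windows whose total length in $\ln\sigma$ is at most $2\ln(\max_{\mathcal P}I/\min_{\mathcal P}I)<\infty$. There are no windows if $I$ or $C$ is constant on $\mathcal P$. Outside the windows, all maximizers on the left of (7) share the same $C$ and $I$, and

$$\boxed{\;u_0\simeq-\frac{M^2(I+\sqrt\sigma)^2}{2C\,\delta},\qquad N_*=\Big[\frac{M(I+\sqrt\sigma)}{C\,\delta}\Big]^2,\qquad \ell=\Big(\frac{2N_*}{\sqrt3\,\sigma}\Big)^{1/2}.\;}\tag{8}$$

Here $\simeq$ means that the ratio tends to one, and $N_*$ and $\ell$ describe every low-energy state:

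- All but a vanishing fraction of the holes lie in clumps of $N_*[1+o(1)]$ holes, whose profiles approach the set of maximizers.
- Around all but a vanishing fraction of these clumps, the others approach a triangular lattice of spacing $\ell$, out to any fixed number of spacings.
- The radial distribution of $|\rho(\mathbf k)|^2$ in the variable $k\ell$ tends to that of the perfect lattice, with total weight 6 at $K=4\pi/(\sqrt3\,\ell)$.

The proof first replaces the Coulomb tail by a short-range repulsion, then splits an arbitrary configuration into groups of bounded diameter, and finally computes the energy of one group to order $N^{3/2}$. Below, $c$ denotes positive constants independent of $N$ and $\delta$.

We begin with the Coulomb tail. We use the following theorem of Ref. [6], a preprint with a computer-assisted proof. For each $t>0$ there is a radial Schwartz function $f_t$, with Fourier transform $\hat f_t=\int f_t\,e^{-2\pi i\mathbf k\cdot\mathbf r}d^2r$, such that

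$$f_t(r)\le e^{-\pi tr^2},\qquad \hat f_t\ge0,\qquad \hat f_t(0)-f_t(0)=\Theta(t)-1.\tag{9}$$

Energy bounds from such functions are due to Cohn and Kumar [13], and their use for jellium is developed in [14,15]. We tune $f_t$ to the density of *clumps* and keep the repulsion that it leaves over at short distance.

Poisson summation on the triangular lattice of density $z$ gives $\Theta(t/z)-1\ge z\hat f_t(0)-f_t(0)$, with equality at $z=1$. Differentiating there yields

$$\beta(t)\equiv\hat f_t(0)=-t\Theta'(t),\qquad \gamma(t)\equiv f_t(0)=1-\Theta-t\Theta'.$$

By (9), $0<\gamma\le1$ and $f_t\le\gamma$. Integration by parts in (4) gives

$$\int_0^\infty\frac{dt}{\sqrt t}\,\gamma=M,\qquad\int_0^\infty\frac{dt}{\sqrt t}\Big(\beta-\frac1t\Big)=-M.\tag{10}$$

Choose any $\sigma_c>0$, and define the scaled pair distribution $\nu$ by $\int g\,d\nu=(\sigma_c/\sigma)\langle\sum_jg(\sqrt{\sigma_c}\,r_{ij})\rangle$, with $j=i$ included. Poisson summation gives $\int f_t\,d\nu\ge\beta$, so

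$$Z(t)\equiv\int\min\{e^{-\pi ty^2},\gamma(t)\}\,d\nu(y)-\beta(t)\ge0.\tag{11}$$

In (3), rescale $t$ by $\sigma_c$ and write each Gaussian $G$ as $\min\{G,\gamma\}+(G-\gamma)_+$, where $x_+=\max(x,0)$. The integral of a positive part is at least the positive part of the integral. With $P=M\sqrt{\sigma_c}$, Eq. (10) therefore bounds the Coulomb part $u_C$ of $u$:

$$2u_C\ge\Big\langle\sum_{j\ne i}\Big(\frac1{r_{ij}}-P\Big)_+\Big\rangle-P-\frac{M^2\sigma}P+\frac{M\sigma}P\int_0^\infty\frac{dt}{\sqrt t}Z(t).\tag{12}$$

We also need a weak repulsion beyond $r=1/P$. By Poisson summation the square bracket in (3) is at least $-1$. Using this on the fraction $1-e^{-P^2/4\pi t}$ of the integrand gives

$$2u_C\ge\Big\langle\sum_{j\ne i}\frac{e^{-Pr_{ij}}}{r_{ij}}\Big\rangle-P-\frac{2\pi\sigma}P.$$

Combine this bound and (12) with weights $\delta$ and $1-\delta$, and take $P=\delta p$ with $p$ fixed. The result is

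$$2\delta u\ge\delta\Big\langle\sum_{j\ne i}\psi\Big\rangle-\frac{M^2\sigma}p+(1-\delta)\frac{M\sigma}p\int_0^\infty\frac{dt}{\sqrt t}Z-O(\delta),\tag{13}$$

where

$$\psi=v-(1-\delta)W,\qquad v=(1-\delta)(1/r-P)_++\delta e^{-Pr}/r.$$

Note that $v\ge1/r-P$. Hence $v\ge1/(2r)$ for $r\le1/(2P)$, and for small $\delta$ we have $v\ge e^{-r/2}/(2r)$ for all $r$.

Next we split the holes into groups. Call a finite group *bound* if every division into two nonempty parts has negative mutual $\psi$ energy. Among the partitions of a finite configuration that minimize the sum of internal energies, take one with the most parts. All its parts are bound, and the sum of their energies is at most the energy of the whole.

Bound groups cannot be long. Choose $R_0$ so that $2W_0e^{-r}\le e^{-r/2}/(4r)$ for $r\ge R_0$. Then $\psi\ge-2W_0$ everywhere, and $\psi\ge v/2>0$ for $r\ge R_0$. Fix an integer $J>e^{32R_0W_0}$, put $R_1=3JR_0$, and take $\delta$ so small that $2R_1\le1/(2P)$.

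Join holes that are closer than $R_0$. A bound group is connected. If its diameter exceeds $R_1$, some shortest path in it has at least $3J$ steps. Mark every third hole on that path, $x_1,\dots,x_J$, and let $m_k$ count the holes closer than $R_0$ to $x_k$. For $l\ne k$, the holes counted by $m_l$ lie between $R_0$ and $4|k-l|R_0$ from $x_k$. The potential felt by $x_k$ is not positive, so

$$\sum_{l\ne k}\frac{m_l}{16R_0|k-l|}\le2W_0\,m_k.\tag{14}$$

Summing over $k$ gives $\ln J\le32R_0W_0$, a contradiction. Every bound group thus has diameter at most $R_1$, however many holes it contains. The argument also works for $v=1/r$ and for any attraction bounded above by $2W_0e^{-r}$.

It applies to a critical profile as well, with masses in place of the counts $m_k$. Such a profile minimizes $C-D$ among positive measures, so its potential vanishes $\mu$-almost everywhere. It is connected, because separated parts would each have $C-D\ge0$ and would repel each other.

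We can now construct critical profiles. For $N$ holes with empirical profile $\mu_N$, write

$$F=\sum_{i\ne j}\Big(\frac1{r_{ij}}-W\Big).$$

Suppose that $N\to\infty$ inside a fixed disk with $F\le o(N^2)$. Along a subsequence $\mu_N\to\mu$ weakly. Lower semicontinuity gives $C(\mu)\le\liminf N^{-2}\sum_{i\ne j}1/r_{ij}\le W_0$. Coincident points then carry no weight in the limit, so $D(\mu_N)\to D(\mu)$. It follows that $C(\mu)\le D(\mu)$, and $\mu$ is critical. The same reasoning shows that $\mathcal P$ is compact and that $C$ is continuous on it.

To obtain such a sequence, use the interaction $1/r-(1+\eta)W$ with small $\eta>0$. Some profile has $C<(1+\eta)D$. Drawing enough holes from it independently gives a configuration whose pair sum per hole is below $-1/\eta$, and one of its bound groups has the same property. That group has $N\ge1/(2W_0\eta)$ and $F\le\eta W_0N^2$. Now let $\eta\to0$.

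The central estimate concerns the next order. If $N\to\infty$ inside a fixed disk and $\mu_N\to\mu\in\mathcal P$, then

$$\liminf\,F/N^{3/2}\ge-2M\,I(\mu).\tag{15}$$

A term of this form is known for charges in an external trap [16]. Here the holes create their own trap, and $C-D$ is not convex, so we must exclude a gain from fine-scale density modulations.

Let $g_\tau=\tau^{-1}e^{-\pi r^2/\tau}$. For any profile define

$$S(\tau)=\iint g_\tau\,d\mu\,d\mu'=\int e^{-\pi\tau k^2}|\hat n|^2d^2k,\qquad\text{so that}\quad C=\int_0^\infty\frac{d\tau}{\sqrt\tau}S(\tau).$$

The function $S$ is decreasing and convex, with $S\le1/\tau$ and $S(0^+)=\int n^2$.

At fixed dipole angles $W$ is bounded and its second derivatives are at most $c/r^2$. Therefore $|W*g_s-W|\le cs/(s+\pi r^2)$. For $r^2>s$ this follows from Taylor's formula for displacements below $r/2$ and Chebyshev's inequality for the rest. Also

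$$\frac{s}{s+\pi r^2}\le s\int_s^\infty g_\tau(r)\frac{d\tau}\tau .$$

Now apply $D\le C$ to the profile smoothed with $g_{s/2}$. For $s\le1/2$ and every profile, including a discrete one, this gives

$$D\le\int_0^\infty\frac{d\tau}{\sqrt\tau}S(\tau+s)+cs\ln(1/s)\,[1+S(s)].\tag{16}$$

For $\mu_N$, the part of $S$ due to distinct holes is $S_\circ=S-1/(N\tau)\ge0$. Split the Coulomb integral at some $\tau_0\le s$ and insert (16). Convexity gives $S(\tau)-S(\tau+s)\ge S(s)-S(2s)$ for $\tau\le s$, so

$$\begin{aligned}\frac F{N^2}\ge{}&\int_0^{\tau_0}\frac{d\tau}{\sqrt\tau}S_\circ(\tau)-2\sqrt{\tau_0}\,S(s)-\frac2{N\sqrt{\tau_0}}\\&+2(\sqrt s-\sqrt{\tau_0})[S(s)-S(2s)]-cs\ln(1/s)\,[1+S(s)].\end{aligned}\tag{17}$$

In proving (15) we may assume $F\le0$. Taking $\tau_0=1/N$ and $s\ge4/N$ then yields

$$S(s)-S(2s)\le c\big[(Ns)^{-1/2}+\sqrt s\,\ln(1/s)\big]\,[1+S(s)].\tag{18}$$

A critical profile obeys (18) without the term $(Ns)^{-1/2}$, by the same steps with $\tau_0=0$. The remaining factor is summable over dyadic values of $s$. Hence $\int n^2$ is bounded on $\mathcal P$, and uniformly

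$$\|n-n*g_s\|_2^2\le S(0^+)-S(s)\le c\sqrt s\,\ln(1/s).$$

Weak convergence in $\mathcal P$ thus implies convergence of $n$ in $L^2$, and $I$ is continuous on $\mathcal P$.

For $\mu_N$, iterate (18) from $s_N=N^{-3/4}$ up to a small fixed $s_0$:

$$1+S(s_N)\le\big[1+cN^{-1/8}+c\sqrt{s_0}\ln(1/s_0)\big]\,[1+S(s_0)].$$

Let $N\to\infty$ and then $s_0\to0$. We find $\limsup S(s_N)\le\int n^2$, where $n$ is the density of the limit $\mu$. Using (17) again, with $s=s_N$ and $\tau_0=z_0/N$ for fixed $z_0$, we get

$$\frac F{N^{3/2}}\ge\int_0^{z_0}\frac{dz}{\sqrt z}\Big[S_\circ(z/N)-\int n^2\Big]-\frac2{\sqrt{z_0}}-o(1).\tag{19}$$

To bound $S_\circ$, cut the plane into squares of side $b$ and drop the pairs lying in different squares. Repeat the contents of each square with period $(1+\eta)b$. At fixed $z$, the images contribute nothing to $S_\circ(z/N)$ as $N\to\infty$. By (9), a periodic configuration of density $\sigma'$ has $\langle\sum_{j\ne i}e^{-\pi tr_{ij}^2}\rangle\ge\Theta(t/\sigma')-1$. Letting $N\to\infty$, $\eta\to0$ and $b\to0$ in turn, with Fatou's lemma, gives

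$$\liminf S_\circ(z/N)\ge\frac1z\int n\,\Big[\Theta\Big(\frac1{zn}\Big)-1\Big]d^2r.$$

Insert this in (19), using Fatou's lemma again, and substitute $t=1/(zn)$:

$$\liminf\frac F{N^{3/2}}\ge\int d^2r\;n^{3/2}\int_{1/(z_0n)}^\infty\frac{dt}{\sqrt t}\Big[\Theta-1-\frac1t\Big]-\frac2{\sqrt{z_0}}.$$

As $z_0\to\infty$, dominated convergence and (4) give (15).

A matching trial clump can be assembled from randomly shifted pieces of lattice, a local version of the floating crystal [17]. Fix $\mu\in\mathcal P$ and tile the plane with $60^\circ$ rhombi $Q$ of area $L^2/N$. In each rhombus put $m^2=N\mu(Q)$ holes on average. If $m$ exceeds a large constant $m_0$, use a uniformly shifted triangular lattice aligned with the rhombus. Otherwise use Poisson points. Draw the dipole angles from their distribution under $\mu$ in $Q$, making all choices independently.

The mean profile $\bar\mu$ is the cell average of $\mu$. The charge and dipole densities of $\mu$ and $\bar\mu$ are bounded in $L^2$. So are the gradients of their potentials, since $1/r$ has Fourier transform $1/k$ and $\nabla W$ is integrable. By Poincaré's inequality on each cell, averaging changes $C$ and $D$ by at most $cLN^{-1/2}$ times the $L^2$ change of the densities. At fixed $L$ this is $o(N^{-1/2})$.

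Correlations occur only within a cell. They change the mean of $\sum W$ by at most $c\sum_Qm^4=O(L^2N)$. In a lattice cell they change the mean Coulomb sum by $m^3|Q|^{-1/2}\Delta(m)$, where

$$\Delta(m)=\int_0^\infty\frac{dt}{\sqrt t}\,(\Delta_t-1),\qquad\Delta_t=\sum_{\mathbf R\in\Lambda}\chi(\mathbf R)e^{-\pi tR^2}-\int\chi\,e^{-\pi tr^2}d^2r,$$

and $\chi=(1-|r_1|/m)_+(1-|r_2|/m)_+$ in lattice coordinates.

As $m\to\infty$, $\Delta_t\to\Theta-1/t$. For $t\ge1$ we have $|\Delta_t-1|\le c/t$. For $t\le1$ we use the Poisson form

$$\Delta_t=\int\frac{e^{-\pi k^2/t}}t\sum_{\mathbf G\ne0}\hat\chi(\mathbf k-\mathbf G)\,d^2k,\qquad\hat\chi=\prod_{\alpha=1,2}\frac{\sin^2\pi mk_\alpha}{\pi^2mk_\alpha^2}.$$

The sum over dual vectors $\mathbf G$ is at most 3 on the cell $|k_\alpha|\le1/2$ and has integral at most 1 on every other cell. Hence $0\le\Delta_t\le c$, and dominated convergence gives $\Delta(m)\to-2M$.

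The Poisson cells account for at most $m_0/L$ of $\int\bar n^{3/2}$. Given $\epsilon>0$, we take first $m_0$ and then $L$ large. The mean of $\sum_{i\ne j}V$ is then at most

$$\delta N^2[C+o(1)]-(2MI-\epsilon)N^{3/2}.$$

The actual number $N'$ of holes has mean $N$ and variance at most $9N$. Since $\sum V\ge-cN'^2$, discarding the event $|N'-N|>\epsilon N$ raises this bound by only $O(N)$. We pick a remaining realization that obeys the bound and repeat it on a triangular lattice of density $\sigma/N'$. The clump diameter is negligible on that scale, so the images and the background add $-2M\sqrt\sigma\,N'^{3/2}[1+o(1)]$. Letting $\epsilon\to0$ slowly, we obtain

$$2u\le\delta N[C+o(1)]-2M\,[I+\sqrt\sigma-o(1)]\sqrt N.\tag{20}$$

The two negative terms are the Madelung energy of the holes inside a clump and that of the lattice of clumps. They are of the same order at any density. The choice $N=N_*$ proves the left inequality in (7).

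For the right inequality, fix $p<C_{\min}$ and take any periodic configuration. Choose a supercell so large that the $\psi$ interactions across its boundary amount to less than one per hole, and partition its holes into bound groups. A group of $N$ holes has

$$E\equiv\sum_{i\ne j}\psi\ge F+\delta N^2[D(\mu_N)-p].$$

Consider any sequence of groups, with $\delta\to0$, along which $\delta E/N$ stays below a negative constant. Since $E\ge-W_0N^2$, we have $N\to\infty$. Also $F\le c\delta N^2$, so a subsequence of the profiles tends to some $\mu\in\mathcal P$. With $x=\delta\sqrt N$, Eq. (15) gives

$$\delta E/N\ge[C-p-o(1)]x^2-[2MI+o(1)]x.$$

Thus $x$ stays away from $0$ and $\infty$, and

$$\frac{\delta E}N\ge(C-p)\Big(x-\frac{MI}{C-p}\Big)^2-\frac{M^2I^2}{C-p}-o(1).\tag{21}$$

As the sequence was arbitrary, $\delta E/N\ge-M^2h(p)-o(1)$ uniformly over all bound groups. Inserting this in (13) completes the proof of (7).

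For $p$ close to $C_{\min}$, $\sigma/p$ is strictly less than the maximum on the left of (7). In a low-energy state, (13) then forces a finite fraction of the holes into groups with $\delta E/N$ below a negative constant. These groups have $x$ of order one, which proves (ii).

We turn to (iii). The function $\sigma/p+h(p)$ is strictly convex and diverges at both ends of its interval, so it has a unique minimizer $p$. The function $1/h=\min_{\mathcal P}(C-p)/I^2$ is concave, and each optimal profile supplies a tangent of slope $-1/I^2$.

If $h$ has no kink at $p$, all optimal profiles therefore share $I$ and $C$. Stationarity reads $\sqrt\sigma=ph/I=pI/(C-p)$, that is,

$$p=\frac{C\sqrt\sigma}{I+\sqrt\sigma},\qquad\frac\sigma p+h(p)=\frac{(I+\sqrt\sigma)^2}C.\tag{22}$$

The two sides of (7) then agree. They have the same maximizers, because $(I+\sqrt\sigma)^2/C\le\sigma/p+I^2/(C-p)$ for every critical profile.

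A kink requires two optimal profiles that differ in both $I$ and $C$. It pins $p$ while $\sqrt\sigma$ runs from $ph/I_-$ to $ph/I_+$, where $I_\mp$ are the values on its two sides. These intervals are the windows. By concavity the optimal $I$ decreases with $p$, so their lengths in $\ln\sigma$ add up to at most the bound stated in (iii).

Outside the windows, every inequality used above must be saturated asymptotically by a low-energy state. By (21) and Markov's inequality, all but a vanishing fraction of the holes lie in groups whose profiles approach the maximizers and for which $x\to MI/(C-p)$. By (22) these groups contain $N_*[1+o(1)]$ holes, and $\sigma_c=(\delta p/M)^2=\sigma/N_*$. They are the clumps of (iii).

Their arrangement follows from the $Z$ term in (13), which must also tend to zero. Along a subsequence $Z(t)\to0$ for almost every $t$. Since $\min\{G,\gamma\}\ge\gamma G$, all Gaussian moments of $\nu$ stay bounded. We can thus pass to a limit $\nu$, with convergence of these moments and with $Z\equiv0$.

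Pairs within a clump give this limit weight at least one at $y=0$. Removing a unit weight there leaves a positive measure $\nu'$ with

$$\int\min\{e^{-\pi ty^2},\gamma(t)\}\,d\nu'=\beta-\gamma=\Theta(t)-1.\tag{23}$$

Let $y_1=(2/\sqrt3)^{1/2}$ be the spacing of $\Lambda$. As $t\to\infty$,

$$\Theta-1\simeq6e^{-\pi ty_1^2},\qquad\gamma\simeq6\pi ty_1^2\,e^{-\pi ty_1^2}.$$

Divide (23) by $\gamma$. The right side tends to zero, while the integrand tends to one for $y<y_1$. So $\nu'$ has no weight below $y_1$.

For large $t$ the minimum in (23) is then always the Gaussian, and $\int e^{-\pi ty^2}d\nu=\Theta(t)$. By uniqueness of Laplace transforms, $\nu$ is exactly the distribution of distances in $\Lambda$. This identifies the limit along every subsequence. Poisson summation turns the convergence of Gaussian moments into

$$\sum_{\mathbf k}|\rho(\mathbf k)|^2e^{-k^2/(4\pi\sigma_ct)}\to t\,\Theta(t)\qquad\text{for all }t>0,$$

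where $\mathbf k$ runs over the wave vectors of the box. The right side is the value for the perfect lattice, which proves the statement about (1).

Because $\nu'$ vanishes below $y_1$, deleting a vanishing fraction of the clumps leaves them separated by at least $\ell[1-o(1)]$. Their density is $\sigma_c[1-o(1)]$, the close-packing density for that separation. In a disk packing every Voronoi cell has at least the area of the circumscribed regular hexagon, with equality only for that hexagon [18]. By compactness, all but a vanishing fraction of the cells approach it. Applying this to successive shells of neighbors gives the triangular arrangement and completes (iii).

It remains to prove (i). The energy $u_0$ is concave in $\delta$. It is finite for small $\delta>0$ by (7), and equals $-M\sqrt\sigma$ at $\delta=1$, so it is finite in between. For $\delta\le0$, Eq. (20) tends to $-\infty$ with $N$.

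For $\delta<0$, drawing all $N$ holes of a box from a critical profile gives $2u\le\delta CN+O(\sqrt N)$. On the other hand $u\ge-M\sqrt\sigma-cN_{\max}$, where $N_{\max}$ is the largest number of holes in a unit disk. Hence $N_{\max}$ and $-u$ are both of order $N$.

To locate the line, note that $re^{-r}\le1/e$ gives $\kappa\le(Aa+B\xi)/e$. For $B=0$, a Gaussian profile with relative coordinate distributed as $e^{-r^2/2a^2}$ has $C=\sqrt{\pi/2}/a$ and $D>0.344A$. This gives the stated range of $A_c$.

For $A=0$ and $\xi=1$, take a ring with tangential dipoles and radii uniform in $[0.9,1.1]$. Let two holes have $s_\pm=|r_1\pm r_2|$ and angular separation $2\alpha$, with $0\le\alpha\le\pi/2$. Then

$$r^2=s_-^2\cos^2\alpha+s_+^2\sin^2\alpha,\qquad\cos(2\theta-\phi_1-\phi_2)=1-2s_-^2\cos^2\alpha/r^2.$$

The last term averages over $\alpha$ to $2s_-/(s_++s_-)$. Using $e^{-r}\ge e^{-s_+\sin\alpha}(1-s_-\cos\alpha)$, Jensen's inequality, $s_+\ge1.8$ and $\overline{s_-}=1/15$, we find

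$$\frac DB\ge\frac2\pi\int_0^{\pi/2}e^{-2\sin\alpha}d\alpha-\frac{2+2/\pi}{27}>0.244.$$

The angular average of $1/r$ is $2/(\pi s_+)$ times a complete elliptic integral. That integral is at most $(1+k'^2/4)\ln(4/k')$, with $k'=s_-/s_+\le0.1$ [19]. Since $\overline{\ln s_-}=\ln0.2-3/2$, we get $C<1.81$ and hence $B_c\xi<7.5$. The ring also shows that $\kappa>0$ whenever $(A,B)\ne(0,0)$. This completes (i).

The sharp constant and the triangular order depend on Ref. [6], but (i) and the $1/\delta$ law do not. One may instead take $f_t=e^{-\pi tr^2}$ for $t<1$ and $f_t=0$ otherwise. The lower bounds then go through with $M$ replaced by 2, which already fixes the energy in (8) to about 4%.

The windows are not generic. Add to (2) a small repulsion $\lambda\omega(r)$, where $0\le\omega\le1$ is smooth, has compact support and equals one for $r\le R_1$. The supremum in (5) is convex in $\lambda$. Its maximizers still have diameter at most $R_1$, so each supplies a tangent of slope $-1/C$. For all but countably many small $\lambda>0$ they therefore share one value of $C$, and (8) holds at every density. We have not proved that $\lambda=0$ is such a value.

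Lattice anisotropy, modeled in Ref. [3] by unequal dipole components along the two axes, does not change (ii) or (iii). The proofs use only that $W$ is bilinear in the charges and dipoles, is bounded by $W_0e^{-r}$, has an integrable gradient, and has second derivatives bounded by $c/r^2$. Anisotropy can move the collapse line and alter $\mathcal P$, but the clump lattice remains triangular.

The boundary conditions do not select the pattern either. In a large rectangular box the trial crystal fits after a vanishing strain. The $o(N)$ leftover holes can be placed at random, at bounded mean cost each. Ground states in all sufficiently large boxes are thus low-energy states.

The local order also survives at any fixed temperature $T$. In the trial clump $\sum1/r_{ij}\le cN_*^2$, so the holes are at least $c\delta^4$ apart. Randomizing all positions and angles independently and symmetrically within $\delta^9$ changes the mean of $u$ by $o(1)$. Relative to the ideal gas, this state has an entropy deficit $O(\ln(1/\delta))$ per hole. In any box commensurate with the trial crystal, the Gibbs variational principle gives

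$$\langle u\rangle_T\le u_0+o(1/\delta)+c\,k_BT\ln(1/\delta).$$

Since $u\ge u_0$, the structure described in (iii) appears with probability tending to one as $\delta\to0$, uniformly in the size of the box.

In summary, the phase diagram of the interaction (2) ends on a density-independent collapse line. Apart from possible degenerate windows, the state next to that line is a Wigner crystal of equal clumps, with energy, occupation and spacing given by (8). The result is asymptotic in $\delta$ and gives order over any fixed number of clump spacings. It does not give the critical profile in closed form, and it leaves open the stripe and loop boundaries at weaker coupling. Since the occupation diverges at bounded diameter, a description of real oxides close to the line must also include the finite number of available lattice sites.
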